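\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Crystalline Cohomology of Non-Proper\\ Semistable Log Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}
\newtheorem*{main}{Theorem}
\newcommand{\para}{\medskip\noindent\refstepcounter{satz}{\bf \thesatz}\ }
\newcommand{\pf}{\noindent{\sc Proof:}\ }
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fil}{Fil}
\newcommand{\ol}{\overline}
\newcommand{\cO}{{\cal O}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cP}{{\cal P}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rz}[1]{\langle\ol{#1}\rangle}

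\begin{document}
\maketitle

\begin{abstract}
We prove that the integral crystalline cohomology of a proper strictly semistable log scheme with boundary depends only on its interior. It is the value at the interior of a functor defined on all separated log schemes of finite type over the log point, and it satisfies Poincar\'e duality. No resolution of singularities is assumed. The main step is a vanishing theorem for logarithmic de Rham--Witt forms on discs and annuli over valuation rings.
\end{abstract}

\begin{center}{\bf Introduction}\end{center}

Let $k$ be a perfect field of characteristic $p>0$, let $W=W(k)$, and let $T$ be the log point over $k$. The crystalline cohomology of a non-proper variety is in general not finitely generated. For a smooth variety the remedy is to compactify by a normal crossing divisor and take log crystalline cohomology \cite{Mo1}. For a semistable $T$-log scheme $Y$, Grosse-Kl\"onne \cite{GK} introduced a flexible kind of compactification, a {\it semistable $T$-log scheme with boundary} $(\ol Y,Y)$, in which the morphism $Y\to T$ need not extend to $\ol Y$. He defined its crystalline cohomology, showed that it is finitely generated if $\ol Y$ is proper, and proposed it as the crystalline cohomology of $Y$ (\cite{GK} 3.17). For this one has to know that it does not depend on $\ol Y$. He also asked whether the de Rham cohomology of $(\ol Y,Y)$ satisfies Poincar\'e duality (\cite{GK} 3.6, in characteristic zero).

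The obstacle to independence is that two compactifications are not known to be dominated by a third one of the same kind. Alterations are no substitute, since their degrees may be divisible by $p$. We show that singular compactifications can be allowed, provided one passes to the limit over all of them. Throughout, log structures are fine and Zariski; accordingly we deal with {\it strictly} semistable objects (see \ref{defss}).

\begin{main}
There is a contravariant functor $Y\mapsto R\Gamma(Y/W)=R\varprojlim R\Gamma(Y/W_n)$ on separated $T$-log schemes of finite type with the following properties.

(1) For every proper strictly semistable $T$-log scheme with boundary $(\ol Y,Y)$ there are canonical isomorphisms $R\Gamma_{\rm crys}((\ol Y,Y)/T_n)\cong R\Gamma(Y/W_n)$. The groups $H^i(\ol Y,\Omega^j_{(\ol Y,Y)/T})$ and the Hodge spectral sequence also depend only on $Y$, functorially.

(2) In the situation of (1), $R\Gamma(Y/W_n)$ satisfies Poincar\'e duality.

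(3) For every strictly semistable $Y$, the cohomology of $R\Gamma(Y/W)$ carries functorial operators $\varphi,N$ with $N\varphi=p\varphi N$. It is finitely generated over $W$ as soon as each intersection of components of $Y$, taken by itself, has a strict normal crossing compactification. This holds if $\dim Y\le 3$.
\end{main}

Thus every morphism of interiors acts on integral crystalline cohomology, torsion included, whether or not it extends to the boundaries. We do not prove finite generation for arbitrary $Y$ of dimension at least four.

For smooth varieties, independence was proved under resolution hypotheses by Mokrane \cite{Mo1} and by Ertl, Shiho and Sprang \cite{ESS}. For projective compactifications these hypotheses were removed, by motivic methods, by Annala, Hoyois and Iwasa \cite{AHI} and by Park \cite{Pa}. These results concern log schemes which are log smooth over $k$ with its trivial log structure, and a semistable $T$-log scheme is not of this kind. Our sheaves are modelled on the logarithmic differentials of H\"ubner \cite{Hu} and on the tame de Rham--Witt complex of Merici, R\"ulling and Saito \cite{MRS1}, who compare the latter with log crystalline cohomology assuming resolution. The idea of replacing resolution by a computation on the disc, one variable at a time, goes back to van der Put \cite{vdP} and is used for the structure sheaf in \cite{MRS2}. We need such a computation for forms of all degrees, exactly rather than up to almost isomorphism, over valuation rings of higher rank and with defect. It rests on a matrix formula for forms with prescribed residue (Lemma \ref{trace}), combined with the induction on degrees used by Tate for the Milnor $K$-groups of $K(t)$ (\cite{Mi} 2.3).

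Section 1 defines the functor. Section 2 contains the computation on discs and annuli; its outcome is Theorem \ref{step}. In Section 3 we deduce the results stated above.

\section{The limit of all boundaries}

\para\label{drw} For a log scheme $(Z,\cN_Z)$ over $k$ let $W_n\Omega_Z$ be its log de Rham--Witt complex relative to $k$ with trivial log structure (\cite{Ma}; see \cite{Il}, \cite{LZ}, \cite{HK}). Let $q$ be the generator of the log structure of $T$. For $Z$ over $T$ put $W_n\Omega_{Z/T}=W_n\Omega_Z/(\dlog q)$. We use the following standard properties.

(a) $W_n\Omega_Z$ is quasi-coherent over $W_n\cO_Z$ and commutes with strict \'etale base change. As a differential graded algebra (dga) it is generated by $W_n\cO_Z$ and the forms $\dlog m$, $m\in\cN_Z^{\rm gp}$. These forms are closed and fixed by $F$.

(b) For a strict closed immersion $Z'\to Z$ with ideal $I$, the complex $W_n\Omega_{Z'}$ is the quotient of $W_n\Omega_Z$ by the dg ideal generated by $W_n(I)$.

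(c) Adding to the log structure a summand $\mathbb N^r$ whose generators map to $0$ tensors $W_n\Omega_Z$ with the exterior algebra $\bigwedge\Z^r$.

(d) Let $A$ be a $k$-algebra. Every element of $W_n\Omega_{A[t^{\pm}]}$ is a finite sum of terms
\begin{gather}
\theta[t]^i,\quad\theta[t]^i\dlog t\qquad(i\in\Z,\ \theta\in W_n\Omega_A),\tag{$*$}\\
V^s(\theta[t]^i),\quad dV^s(\theta[t]^i)\qquad(0<s<n,\ p\nmid i,\ \theta\in W_{n-s}\Omega_A),\notag
\end{gather}
with unique {\it coefficients} $\theta$, and $i/p^s$ defines a grading of the dga (\cite{LZ} \S2; in this form \cite{HM} Theorem B). For $A[t]$ with the log structure given by $t$, one has the terms with $i\ge0$. By (a), such expansions also exist if $A$ carries a log structure with a chart. We need uniqueness only when $A$ is a field.

The rest of this section applies both to $W_n\Omega_Z$ and to $W_n\Omega_{Z/T}$.

\para\label{space} Let $Z\subset\ol Z$ be an open immersion of separated $k$-schemes of finite type. Consider the proper morphisms $\ol Z'\to\ol Z$ which are isomorphisms over $Z$ and for which $Z$ is schematically dense in $\ol Z'$. Blow ups with centre outside $Z$ are cofinal among them. Let $(\rz Z,\cO^+)$ be the limit of the locally ringed spaces $\ol Z'$. It is a spectral space with an open immersion $j:Z\to\rz Z$.

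We recall its local structure (\cite{Te2} 2.2, \cite{FK} 0.8.7). Let $s\in\rz Z-Z$ and let $\pi$ be a local equation of the boundary at $s$. There are a point $x=x(s)\in Z$ and a valuation ring $\fo$ of $k(x)$ such that
$$\cO^+_s[1/\pi]=\cO_{Z,x},\qquad\cO^+_s=\cO_{Z,x}\times_{k(x)}\fo,\qquad\fo[1/\pi]=k(x).$$
In particular $(j_*\cF)_s=\cF_x$ and $R^ij_*\cF=0$ for $i>0$, for any sheaf $\cF$ on $Z$. For $s\in Z$ we put $x(s)=s$ and $\fo=k(x)$. If $Z_1\subset Z$ is closed, with closure $\ol Z_1$, then $\langle\ol Z_1\rangle$ is the closed subspace $\{s\,:\,x(s)\in Z_1\}$ of $\rz Z$.

\para\label{def}{\bf Definition:} Suppose $Z$ carries a log structure. We let $W_n\Omega_Z^+\subset j_*W_n\Omega_Z$ be the sub-dga generated by $W_n\cO^+$ and $\dlog(j_*\cN_Z^{\rm gp})$, and we put $\cQ_{n,Z}=j_*W_n\Omega_Z/W_n\Omega_Z^+$. For a separated $T$-log scheme $Y$ of finite type, choose any compactification $\ol Y$ of its underlying scheme and set
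$$R\Gamma(Y/W_n)=R\Gamma(\rz Y,W_n\Omega^+_{Y/T}),\qquad R\Gamma(Y/W)=R\varprojlim_nR\Gamma(Y/W_n).$$

Here $\rz Y$ is the limit of all compactifications of $Y$. A morphism $Y\to Y'$ extends uniquely to these limits, by taking closures of graphs. So we have defined a functor. The sheaves $W_n\Omega^+$ are stable under $F$, $V$ and restriction in $n$, because $W_n\Omega_{\cO^+}$ has these operators and $V(\theta\dlog m)=V(\theta)\dlog m$.

\begin{lem}\label{stalk}
Let $s$ correspond to $(x,\fo)$, and give $x=\spec k(x)$ the induced log structure. The stalk of $\cQ_{n,Z}$ at $s$ is the quotient of $W_n\Omega_x$ by the sub-dga generated by $W_n(\fo)$ and $\dlog\cN_x^{\rm gp}$. In particular, for a strict closed subscheme $Z_1\subset Z$, the restriction of $\cQ_{n,Z}$ to $\langle\ol Z_1\rangle$ is $\cQ_{n,Z_1}$.
\end{lem}

\pf We may assume $s\notin Z$. Let $\mathfrak m$ be the maximal ideal of $\cO_{Z,x}$. By (b) we must show that $a\theta$ and $(da)\theta$ lie in $W_n\Omega^+_{Z,s}$ for $a\in W_n(\mathfrak m)$ and $\theta\in W_n\Omega_{Z,x}$. We have $W_n\Omega_{Z,x}=W_n\Omega^+_{Z,s}[1/[\pi]]$. So there is a multiple $e$ of $p^n$ with $[\pi]^e\theta\in W_n\Omega_{Z,s}^+$. Write $a=[\pi]^ea'$ with $a'\in W_n(\mathfrak m)\subset W_n(\cO_s^+)$. Since $d[\pi]^e=0$, we get $a\theta=a'\cdot[\pi]^e\theta$ and $(da)\theta=da'\cdot[\pi]^e\theta$.\qed

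\para Let $(S,\cO_S)$ be a cofiltered limit of quasi-compact and quasi-separated $k$-schemes $S_\lambda$, as a locally ringed space. The set of generizations of $s\in S$ is $\spec\cO_{S,s}$. We call a $W_n\cO_S$-module {\it quasi-coherent} if its restriction to each $\spec\cO_{S,s}$ is so. This property is stable under kernels, cokernels and direct sums. By Lemma \ref{stalk}, $\cQ_{n,Z}$ is quasi-coherent.

\begin{lem}\label{base}
(1) Let $\cF$ be quasi-coherent on $S$. Suppose the $S_\lambda$ are $R$-schemes, let $R'$ be an \'etale $R$-algebra, and let $g:S'=\varprojlim S_\lambda\otimes_RR'\to S$ be the projection. Then
$$R\Gamma(S',g^*\cF)=R\Gamma(S,\cF)\otimes_{W_n(R)}W_n(R').$$
(2) The direct image $\cF_\lambda$ of $\cF$ on $S_\lambda$ is quasi-coherent, and $H^i(S,\cF)=\varinjlim H^i(S_\lambda,\cF_\lambda)$.\\
(3) Let $\ol Z'=\spec R'\to\ol Z=\spec R$ be \'etale, and let $Z'$ be the preimage of $Z$ with the induced log structure. Then $R\Gamma(\langle\ol Z'\rangle,\cQ_{n,Z'})=R\Gamma(\rz Z,\cQ_{n,Z})\otimes_{W_n(R)}W_n(R')$.
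\end{lem}

\pf (1) The preimage of $\spec\cO_{S,s}$ is the affine scheme $\spec(\cO_{S,s}\otimes_RR')$. Hence $Rg_*g^*\cF=\cF\otimes_{W_n(R)}W_n(R')$, as one checks on stalks. The flat module $W_n(R')$ is a filtered colimit of finite free modules, and cohomology on $S$ commutes with filtered colimits.

(2) The first claim is (1) for $R'=R[1/h]$, applied over affine open subsets of $S_\lambda$. The second holds for any sheaf on a limit of spectral spaces.

(3) Take $S=\rz Z$. A local ring $O'$ of $S'$ at a boundary point is essentially \'etale over some $\cO_s^+$. With $\mathfrak m$ as above, $\mathfrak mO'$ is $\pi$-divisible. The quotient $\fo'=O'/\mathfrak mO'$ is local and essentially \'etale over $\fo$, so it is a valuation ring with the same value group. Hence every finitely generated ideal of $O'$ containing a power of $\pi$ is invertible, and this means $S'=\langle\ol Z'\rangle$. Moreover $W_n\Omega_{\fo'}=W_n\Omega_\fo\otimes_{W_n(\fo)} W_n(\fo')$ and $\cN_{x'}^{\rm gp}=\cN_x^{\rm gp}\cdot\fo'^\times$. So $g^*\cQ_{n,Z}=\cQ_{n,Z'}$ by Lemma \ref{stalk}, and (1) applies.\qed

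\section{Discs and annuli}

\para Let $K$ be a finitely generated extension of $k$. Let $\fo\supset k$ be a valuation ring of $K$, with $K=\fo[1/\pi]$ for some $\pi\in\fo$. We treat two cases simultaneously.

{\it The disc:} $A=\fo[t]$ and $C=\spec K[t]$, with the log structure given by $t$.

{\it The annulus:} $A=\fo[t,t']/(tt'-c)$ with $0\ne c\in\fo$, and $C=\spec K[t^\pm]$, with trivial log structure.

Let $B$ be the Riemann--Zariski space of all valuation rings $\fO$ of $K(t)$ containing $A$. Let $\ol B\supset B$ be the space of those containing $\fo$. Both are limits of modifications, of $\spec A$ and of ${\bf P}^1_\fo$ respectively, and we denote their structure sheaves by $\cO^+$. Since $C$ is a regular curve, every modification of $\spec A$ is an isomorphism over $C$. So \ref{space}, the definition of $W_n\Omega_C^+$ and $\cQ_{n,C}$, and Lemma \ref{stalk} apply verbatim to $C\subset B$.

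\begin{lem}\label{O}
A quasi-coherent sheaf on $B$ or $\ol B$ has no cohomology in degrees $\ge2$. Moreover $H^1(B,\cO^+)=0$.
\end{lem}

\pf Filtering by powers of the nilpotent ideal $VW_{n-1}\cO^+$, we reduce the first claim to $\cO^+$-modules. It then follows from Lemma \ref{base}(2), because the modifications are proper over an affine scheme with fibres of dimension $\le1$.

We show $H^1(\ol B,\cO^+)=0$. This module is torsion, since $H^1({\bf P}^1_K,\cO)=0$. So it suffices to prove that every $\sigma\in H^0(\ol B,\cO^+/a)$, for $0\ne a\in\fo$, comes from $\fo$.

Extend $\fo$ to a valuation ring $\fo'$ of an algebraic closure of $K$, and form $\ol B'$ accordingly. The map $\ol B'\to\ol B$ is surjective, and is injective on the stalks of $\cO^+/a$. Over $\fo'$, every proper flat model of ${\bf P}^1$ is dominated by a semistable one (\cite{Te1} 1.5). The fibres of a semistable model are reduced, connected and of genus zero. Hence $H^0(\ol B',\cO^+/a)=\fo'/a$, and $\sigma$ becomes a constant $\gamma\in\fo'/a$. At the composite of $\fo$ with the place $t=0$, the stalk of $\cO^+/a$ on $\ol B$ is $\fo/a$. So $\gamma\in\fo/a$, and $\sigma=\gamma$ by injectivity.

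Finally, $B$ is the preimage of ${\bf A}^1_\fo$ under $h:\ol B\to{\bf P}^1_\fo$, where $h=t$ for the disc and $h=t+t'$ for the annulus. Thus $H^1(B,\cO^+)=\varinjlim_eH^1(\ol B,h^*\cO(e))$. Each term vanishes, because $h^*\cO(e)$ is a quotient of $(\cO^+)^{e+1}$ and there is no $H^2$.\qed

\para For a valuation ring $\fO\supset k$ with fraction field $L$, let $\cL_n(\fO)\subset W_n\Omega_L$ be the sub-dga generated by $W_n(\fO)$ and $\dlog L^\times$. These are the stalks of a quasi-coherent sheaf $\cL_n$ on $B$. It contains $W_n\Omega_C^+$, but it allows logarithmic poles at all closed points of $C$. For $s\ge1$ put $\Fil^s=V^s\cL_{n-s}+dV^s\cL_{n-s}$, a dg ideal of $\cL_n$.

\begin{lem}\label{L}
We have $\cL_n(\fO)/\Fil^1=\cL_1(\fO)$ for every $\fO$. The sheaves $\cL_n$ and $\Fil^1$ have no higher cohomology on $B$.
\end{lem}

\pf The quotient $\cL_n(\fO)/\Fil^1$ is generated by $\fO$ and $\dlog L^\times$. So it receives a surjection from the exterior algebra of the module $\Omega^1_{\fO/k}(\log)$ of logarithmic differentials. Since $k$ is perfect, this module is torsion free (\cite{GR} 6.5.21; see also \cite{Hu}). Hence it is flat, and so are its exterior powers. They therefore inject into $\Omega_L$, which proves the first claim.

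The sheaf $\cL_1$ is a quotient of a direct sum of copies of $\cO^+$, one for each product of forms $\dlog f$ with $f\in K(t)^\times$. Now use the identities
$$aV^s\theta=V^s(F^s(a)\theta),\qquad a\,dV^s\theta=dV^s(F^s(a)\theta)-V^s(F^s(da)\theta).$$
Together with the first claim they show that $V^s$ and $dV^s$ induce linear surjections from $F^s_*\cL_1$ onto
$$(V^s\cL_{n-s}+\Fil^{s+1})/\Fil^{s+1}\quad\mbox{and}\quad\Fil^s/(V^s\cL_{n-s}+\Fil^{s+1})$$
respectively. By Lemma \ref{O}, the vanishing of $H^1$ passes to quasi-coherent quotients. The second claim follows.\qed

\medskip
It remains to remove the poles. The difficulty is that the integral closure of $\fo$ in a finite extension $K(\alpha)$ can be much larger than $\fo[\alpha]$.

\begin{lem}\label{trace}
Let $f\in K[t]$ be monic and irreducible with root $\alpha$. Let $g\in K[t]$ be such that $g(\alpha)$ is integral over $\fo$. There is a form $\theta\in g\dlog f+\Omega^1_{K[t]/k}$ which lies in $\cL_1(\fO)$ for every $\fO\in\ol B$.
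\end{lem}

\pf Choose a $K$-basis of $K(\alpha)$. Let $H$ be the matrix of multiplication by $\alpha$, and put $G=g(H)$ and $M=t-H$. Thus $G$ commutes with $M$, and $\det M=f$. Define
$$\theta=\tr(GM^{-1}dM).$$
We have $G=g(t)+EM$ for a matrix $E$ over $K[t]$. Hence $\theta=g\dlog f+\tr(E\,dM)$, as required.

A change of basis by $P$ adds to $\theta$ the form $\tr(G\,dP\,P^{-1})-\tr(GM^{-1}dP\,P^{-1}M)$. This is zero, since $MGM^{-1}=G$. The minimal polynomial of $g(\alpha)$ has coefficients in $\fo$, so we may choose the basis such that $G$ has entries in $\fo$.

Given $\fO$, write $M=UDU'$ with $U,U'$ invertible over $\fO$ and $D$ diagonal. Using $MGM^{-1}=G$ again, we find
$$\theta=\tr(G\,dU\,U^{-1})+\tr(U'GU'^{-1}\,D^{-1}dD)+\tr(GU'^{-1}dU').$$
Each of the three terms lies in $\cL_1(\fO)$.\qed

\begin{pro}\label{van}
$H^i(B,W_n\Omega_C^+)=0$ for $i>0$.
\end{pro}

\pf Let $\alpha\ne0$ be a closed point of $C$, with monic equation $f$. Its closure in $B$ is $B_\alpha=\spec A_\alpha$, where $A_\alpha$ is the integral closure in $K(\alpha)$ of the image of $A$. The integral closure $\tilde\fo$ of $\fo$ in $K(\alpha)$ is a Pr\"ufer domain, so all its overrings are integrally closed. Hence $A_\alpha=A\cdot\tilde\fo$. Let $\cL_{n,\alpha}$ be the quasi-coherent sheaf on $B_\alpha$ with stalks $\cL_n(\fo')$, $\fo'\in B_\alpha$.

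Taking residues gives an exact sequence
$$0\to W_n\Omega_C^+\to\cL_n\to\bigoplus_{\alpha\ne0}\cL_{n,\alpha}[-1]\to0.$$
Indeed, the first two sheaves agree outside the $B_\alpha$. At a point of $B_\alpha$ we have $\cL_n=W_n\Omega_C^++\dlog f\cdot W_n\Omega_C^+$. The residue of $\eta_0+\dlog f\cdot\eta_1$ is $\eta_1|_\alpha$. If it vanishes, the form is regular at $\alpha$ and has the same restriction to $\alpha$ as $\eta_0$. It then lies in $W_n\Omega^+_C$ by Lemma \ref{stalk}.

By Lemma \ref{L}, and because the $B_\alpha$ are affine, it remains to show that
$$\Gamma(B,\cL_n)\to\bigoplus_{\alpha\ne0}\Gamma(B_\alpha,\cL_{n,\alpha})$$
is surjective.

Let $n=1$. We show by induction on $\deg f$ that the summand of $\alpha$ lies in the image. As an $A$-module this summand is generated by the forms
$$g(\alpha)\dlog u_1(\alpha)\cdots\dlog u_l(\alpha),$$
where $g(\alpha)\in\tilde\fo$ and the $u_i\in K[t]$ are nonzero of degree $<\deg f$. With $\theta$ from Lemma \ref{trace}, the global section $\theta\dlog u_1\cdots\dlog u_l$ of $\cL_1$ has this residue at $\alpha$. Its other poles in $C$ are at points of smaller degree, and the induction hypothesis removes their residues.

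Let $n>1$. The map $\Gamma(B,\cL_n)\to\Gamma(B,\cL_1)$ is surjective by Lemma \ref{L}. So it suffices to realize residues which vanish at level $1$. By Lemma \ref{L} and the affineness of $B_\alpha$, these have the form $V\eta+dV\eta'$ with $\eta,\eta'\in\Gamma(B_\alpha,\cL_{n-1,\alpha})$. Residues commute with $V$, and with $d$ up to sign. We conclude by induction on $n$.\qed

\begin{lem}\label{gauss}
Let $\fo(t)$ be the Gauss valuation ring. A form in $W_n\Omega_{K[t^\pm]}$ lies in $\cL_n(\fo(t))$ if and only if its coefficients in $(*)$ lie in the $\cL_{n-s}(\fo)$.
\end{lem}

\pf Let $N$ be the set of forms with such coefficients. By \ref{drw}(d) for the ring $\fo$, it is the sub-dga generated by $W_n(\fo[t^\pm])$ and $\dlog K^\times$. Hence $\cL_n(\fo(t))$ is obtained from $N$ by inverting the $[f]$, where $f=\sum a_it^i\in\fo[t]$ has some unit coefficient. We must show that $[f]$ acts injectively on $E=W_n\Omega_{K[t^\pm]}/N$.

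Put $\tau=[t]$. The module $E$ is $\Z[1/p]$-graded over $W_n(\fo)[\tau^\pm]$. Therefore $E=E_0[\tau^\pm]$, where $E_0$ is the part with weights in $[0,1)$. The element $\tilde f=\sum[a_i]\tau^i$ is congruent to $[f]$ modulo the image of $V$, so $\tilde f^{p^n}=[f]^{p^n}$. The coefficients of $\tilde f$ generate the unit ideal. By McCoy's lemma, $\tilde f$ acts injectively on $E_0[\tau^\pm]$.\qed

\para\label{acyc} Let $R$ be a $k$-algebra of finite type and $\pi\in R$ a non zero divisor. Put $\ol Z=\spec R$, and let $Z=\spec R[1/\pi]$ carry a log structure with a global chart. Write $W_n\Omega^+(\ol Z)$ for the sub-dga of $\Gamma(Z,W_n\Omega_Z)$ generated by $W_n(R)$ and $\dlog\Gamma(Z,\cN_Z^{\rm gp})$. We call $(\ol Z,Z)$ {\it acyclic} if, for all $n$ and in each degree of forms, $W_n\Omega_Z^+$ has no higher cohomology on $\rz Z$ and has global sections $W_n\Omega^+(\ol Z)$. Equivalently,
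$$R\Gamma(\rz Z,\cQ_{n,Z})=\Gamma(Z,W_n\Omega_Z)/W_n\Omega^+(\ol Z)$$
in each degree of forms.

\begin{satz}\label{step}
Let $(\ol Z,Z)$ be acyclic, and suppose the stalks of $\cN_Z/\cO_Z^\times$ are free monoids. Let $R'$ be one of the following rings.\\
(i) $R'=R[t]$, with $t$ added to the log structure.\\
(ii) $R'=R[t,t']/(tt'-c)$, where $c\in R$ divides a power of $\pi$, with the log structure pulled back from $Z$.\\
Then $(\ol Z',Z')=(\spec R',\spec R'[1/\pi])$ is acyclic.
\end{satz}

\pf Let $f:\langle\ol Z'\rangle\to\rz Z$ be the projection. Let $\nu$ run through the types of terms in $(*)$ with $i\ge0$. In case (ii), let it also run through the types with $i>0$ formed with $t'$ in place of $t$; these account for the negative weights. Write $s(\nu)$ for the power of $V$ which occurs. Forming the term of type $\nu$ with coefficient $\theta$ respects the sheaves $W_\bullet\Omega^+$. So we get, in each degree of forms, a map
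\begin{gather}\bigoplus_\nu\cQ_{n-s(\nu),Z}\longrightarrow Rf_*\cQ_{n,Z'}.\tag{$**$}\end{gather}
We claim that it is an isomorphism.

Both sides vanish on $Z$. Let $s$ be a boundary point, corresponding to $(x,\fo)$, and put $K=k(x)$. The stalk of the right hand side is the cohomology of $\cQ_{n,Z'}$ on $f^{-1}(\spec\cO_s^+)$. This space is the limit of the blow ups of $\spec(R'\otimes_R\cO_s^+)$ with centre in $\pi=0$. All its boundary points $s'$ have $x(s')$ above $x$. So $\cQ_{n,Z'}$ is supported on the limit of the strict transforms of $\spec(R'\otimes_R\fo)$, which is the disc or annulus $B$.

By Lemma \ref{stalk} and \ref{drw}(c), the restriction of $\cQ_{n,Z'}$ to $B$ is $\cQ_{n,C}\otimes\bigwedge\Z^r$, where $r$ is the rank of the log structure at $x$. The same factor $\bigwedge\Z^r$ occurs on the left hand side, and we drop it. By Proposition \ref{van},
$$R\Gamma(B,\cQ_{n,C})=\Gamma(C,W_n\Omega_C)/\Gamma(B,W_n\Omega_C^+).$$
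A form on $C$ is uniquely a sum of terms of the types $\nu$. If all coefficients lie in the $\cL_{n-s(\nu)}(\fo)$, it is a section of $W_n\Omega^+_C$ on $B$. The converse is Lemma \ref{gauss}, applied to $\fo(t)\in B$ and, in case (ii), also to $\fo(t')\in B$. This proves the claim.

By $(**)$ and the hypothesis on $Z$, the sheaf $\cQ_{n,Z'}$ has no higher cohomology, and all its global sections come from forms on $Z'$. Suppose a form on $Z'$ maps to zero in $\cQ_{n,Z'}$, and expand it by \ref{drw}(d). By $(**)$ its coefficients map to zero in the $\cQ_{n-s(\nu),Z}$. Hence they lie in the $W_{n-s(\nu)}\Omega^+(\ol Z)$, and the form lies in $W_n\Omega^+(\ol Z')$.\qed

\section{Semistable log schemes}

\subsection{De Rham--Witt cohomology}

\para\label{defss} Fix $1\le a\le b\le m$ and integers $r_{a+1},\ldots,r_b$. The {\it standard pair} $(\ol X,X)$ is
$$\ol X=\spec k[t_1,\ldots,t_b,t_{b+1}^\pm,\ldots,t_m^\pm]/(t_1\cdots t_a),\qquad X=\ol X[1/\pi],$$
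where $\pi=t_{a+1}\cdots t_b$. Its log structure is given by $t_1,\ldots,t_b$, and $X\to T$ is given by
$$q\mapsto t_1\cdots t_a\,t_{a+1}^{r_{a+1}}\cdots t_b^{r_b}.$$
A semistable $T$-log scheme with boundary $(\ol Y,Y)$ in the sense of \cite{GK} 3.1 is called {\it strictly semistable} if it is separated and of finite type, and if Zariski locally it has a strict \'etale morphism to a standard pair under which $Y$ is the preimage of $X$. For $\ol Y=Y$ this is the usual notion of a strictly semistable $T$-log scheme.

Let $W_n\Omega_{(\ol Y,Y)/T}$ be the sub-dga of the direct image of $W_n\Omega_{Y/T}$ on $\ol Y$ generated by $W_n\cO_{\ol Y}$ and $\dlog\cN_{\ol Y}^{\rm gp}$. For $n=1$ it is the complex $\Omega_{(\ol Y,Y)/T}$ of \cite{GK}, whose terms are locally free.

\para\label{weights} We describe these complexes for the standard pair. Consider $\spec k[t_1,\ldots,t_a,t_{a+1}^\pm,\ldots,t_m^\pm]$ with the log structure given by $t_1,\ldots,t_a$. Its log de Rham--Witt complex is a graded dga $\bigoplus_wK_w$, where $w\in\Z[1/p]^m$ and $w_1,\ldots,w_a\ge0$ (\cite{Il} I.2, \cite{Ma} \S4). If $p^u$ is the denominator of $w$, then $K_w$ is spanned over $W_n$ by the forms $V^u([t]^{p^uw}\lambda)$ and their differentials, with $\lambda$ a product of forms $\dlog t_i$. For integral $w$ we have $K_w=[t]^w\bigwedge W_n^m$. Otherwise $K_w$ is an acyclic complex.

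Put $\ol K_w=K_w/\dlog q\cdot K_w$. If $w_i=0$ for some $i\le a$, then $K_w=K_w'\otimes\bigwedge(\Z\dlog t_i)$, where $K_w'$ is formed without the variable $t_i$. Since $t_i$ has exponent one in $q$, we get $\ol K_w\cong K'_w$.

For $\emptyset\ne I\subset\{1,\ldots,a\}$ let $X_I\subset X$ be the strict closed subscheme where the $t_i$, $i\in I$, vanish. Put $I(w)=\{i\le a:w_i=0\}$. By \ref{drw}(b),
$$\Gamma(X,W_n\Omega_{X/T})=\bigoplus_{I(w)\ne\emptyset}\ol K_w,\qquad\Gamma(X_I,W_n\Omega_{X_I/T})=\bigoplus_{I(w)\supset I}\ol K_w.$$
In both cases, the sub-dga generated by the Witt vectors of the closure and by the forms $\dlog$ consists of the summands with $w_{a+1},\ldots,w_b\ge0$.

\begin{satz}\label{local}
Let $(\ol Y,Y)$ be strictly semistable and let $\rho:\rz Y\to\ol Y$ be the projection. For all $n$ and $j$,
$$R\rho_*W_n\Omega^{j,+}_{Y/T}=W_n\Omega^j_{(\ol Y,Y)/T}.$$
\end{satz}

\pf The assertion is local on $\ol Y$. By Lemma \ref{base}(3) it suffices to show that the standard pair is acyclic for the complexes relative to $T$. If $a=b$ there is no boundary and nothing to prove. Let $a<b$.

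Let $Z_I$ be the smooth scheme underlying $X_I$, with the log structure given by the $t_i$ for $i\le a$, $i\notin I$. Let $\ol Z_I$ be its closure in $\ol X$. We claim that $(\ol Z_I,Z_I)$ is acyclic.

The pair $(\spec k[\pi],\spec k[\pi^\pm])$ is acyclic, since a regular curve has no nontrivial modifications. Step (ii) of Theorem \ref{step} with $c=\pi$ leads to $k[t_{a+1},\,t_{a+2}\cdots t_b]$. The same step with $c=t_{a+2}\cdots t_b$ splits off $t_{a+2}$, and so on, until we reach $k[t_{a+1},\ldots,t_b]$. We then adjoin $t_{b+1}^\pm,\ldots,t_m^\pm$ by step (ii) with $c=1$, and the remaining variables by step (i). This proves the claim.

Use $\dlog q=0$ to eliminate $\dlog t_i$ for one $i\in I$. By \ref{drw}(c) this gives $W_n\Omega_{X_I/T}=W_n\Omega_{Z_I}\otimes\bigwedge\Z^{|I|-1}$, compatibly with the subsheaves $W_n\Omega^+$. Hence $R\Gamma(\langle\ol Z_I\rangle,\cQ_{n,X_I/T})$ is the sum of those $\ol K_w$ with $I(w)\supset I$ for which one of $w_{a+1},\ldots,w_b$ is negative.

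The spaces $\langle\ol Z_{\{i\}}\rangle$ form a closed covering of $\rz X$, with intersections $\langle\ol Z_I\rangle$. By Lemma \ref{stalk}, $R\Gamma(\rz X,\cQ_{n,X/T})$ is computed by the \v Cech complex of the groups just found. In weight $w$ this is the cochain complex of the simplex on $I(w)$, with coefficients in $\ol K_w$. So its cohomology is $\ol K_w$ in degree zero if $I(w)\neq\emptyset$. By \ref{weights} this is the required acyclicity.\qed

\subsection{Crystalline cohomology}

Let $T_n=(\spec W_n,\ 1\mapsto0)$. Recall the definition of $R\Gamma_{\rm crys}((\ol Y,Y)/T_n)$ from \cite{GK} 3.11. One covers $\ol Y$ by open subsets $\ol U$ with lifts $(\ol U_n,U_n)$ over $T_n$. One then takes the de Rham complexes of the divided power envelopes of the intersections of the $\ol U$ in the exactified products of these lifts.

\begin{pro}\label{crys}
For strictly semistable $(\ol Y,Y)$ there are canonical isomorphisms, compatible with change of $n$,
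$$R\Gamma_{\rm crys}((\ol Y,Y)/T_n)\cong R\Gamma(\ol Y,W_n\Omega_{(\ol Y,Y)/T}).$$
\end{pro}

\pf We follow the classical construction (\cite{Il} II.1, \cite{LZ} \S3). Choose each $\ol U$ affine and \'etale over a standard $\ol X$. Let $\ol X_n$ be given by the same equations over $W_n$, and let $\ol U_n$ be the \'etale lift of $\ol U$ over $\ol X_n$. Give $W_n(\ol U)$ its Teichm\"uller log structure. The assignment $t_i\mapsto[t_i]$ extends uniquely to a morphism
$$\sigma:(W_n(\ol U),W_n(U))\to(\ol U_n,U_n)$$
of $T_n$-log schemes with boundary lifting the identity.

The Witt scheme of an intersection of the $\ol U$ is an exact divided power thickening of that intersection. Via the $\sigma$ it maps to the product of the lifts, and hence to the divided power envelope. The differential of $W_n\Omega$ respects divided powers. So we get a morphism of cosimplicial complexes from the de Rham complexes of the envelopes to $W_n\Omega_{(\ol Y,Y)/T}$. Taking the union of two coverings shows that the resulting morphism is independent of the choices.

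By the Poincar\'e lemma (\cite{GK} 3.10, 3.11) it remains to see that
$$\sigma^*:\Omega_{(\ol U_n,U_n)/T_n}\to W_n\Omega_{(\ol U,U)/T}$$
is a quasi-isomorphism. For $\ol U=\ol X$ it is, on global sections, the inclusion of the integral weights. The other $\ol K_w\cong K_w'$ are acyclic by \ref{weights}.

In general, let $W_n(\cO_{\ol U})$ act on the source through $(x_i)\mapsto\sum p^i\tilde x_i^{p^{n-i}}$, where the $\tilde x_i$ are lifts. Let it act on the target through the $n$-th power of Frobenius. Then $\sigma^*$ and the differentials are linear. The relative Frobenius of $\ol U/\ol X$ is an isomorphism. So $\sigma^*$ arises from the corresponding map for $\ol X$ by the flat base change $W_n(\cO_{\ol X})\to W_n(\cO_{\ol U})$.\qed

\begin{satz}\label{indep}
Let $(\ol Y,Y)$ be strictly semistable with $\ol Y$ proper. Then canonically
$$R\Gamma_{\rm crys}((\ol Y,Y)/T_n)\cong R\Gamma(Y/W_n),$$
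$$H^i(\ol Y,W_n\Omega^j_{(\ol Y,Y)/T})\cong H^i(\rz Y,W_n\Omega^{j,+}_{Y/T}).$$
In particular the left hand sides, and the spectral sequence relating them, depend only on $Y$ and are functorial for all morphisms of the $T$-log schemes $Y$.
\end{satz}

\pf Combine Theorem \ref{local}, Proposition \ref{crys} and Definition \ref{def}.\qed

\para Let $Y$ be any strictly semistable $T$-log scheme. Multiplication by $\dlog q$ gives a sequence
$$0\to W_n\Omega_{Y/T}[-1]\to W_n\Omega_Y\to W_n\Omega_{Y/T}\to0,$$
which is exact by \ref{weights}. The corresponding sequence of the sheaves $\cQ_n$ is exact by Lemma \ref{stalk} and \ref{drw}(c). Hence so is that of the sheaves $W_n\Omega^+$. Its connecting map is the monodromy operator $N$ on $R\Gamma(Y/W)$. The absolute Frobenius of $Y$ induces $\varphi$. Since $\varphi(\dlog q)=p\dlog q$, we have $N\varphi=p\varphi N$.

\begin{pro}\label{finite}
Let $Y$ be strictly semistable with components $Y_1,\ldots,Y_r$. Suppose that each of the smooth schemes $Y_I=\bigcap_{i\in I}Y_i$ is the complement of a strict normal crossing divisor in a smooth proper scheme. Then the cohomology of $R\Gamma(Y/W)$ is finitely generated over $W$. The hypothesis holds if $\dim Y\le3$.
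\end{pro}

\pf The log structure of $Y$ is a sum of log structures of rank one, one for each component. For $J\subset\{1,\ldots,r\}$ let $Y_I^J$ be $Y_I$ with the summands indexed by $J$. As in the proof of Theorem \ref{local}, $W_n\Omega_{Y_I/T}=W_n\Omega_{Y_I^J}$ if $J$ omits exactly one index and this index lies in $I$. We have the Mayer--Vietoris and residue sequences
$$0\to W_n\Omega_{Y/T}\to\bigoplus_{|I|=1}W_n\Omega_{Y_I/T}\to\bigoplus_{|I|=2}W_n\Omega_{Y_I/T}\to\cdots,$$
$$0\to W_n\Omega_{Y_I^{J}}\to W_n\Omega_{Y_I^{J\cup\{l\}}}\to W_n\Omega_{Y^J_{I\cup\{l\}}}[-1]\to0\qquad(l\notin J).$$
They are exact by the weight decomposition (compare \cite{Mo2}). The corresponding sequences of the $\cQ_n$ are exact on stalks, by Lemma \ref{stalk} and \ref{drw}(c). Hence so are those of the $W_n\Omega^+$.

It follows that $R\Gamma(Y/W)$ is a finite iterated extension of shifts of the complexes $R\Gamma(Y_I'/W)$, where $Y_I'$ is $Y_I$ with the log structure pulled back from $T$. A strict normal crossing compactification of $Y_I$ gives a strictly semistable $T$-log scheme with boundary with interior $Y_I'$; here $a=1$ and all $r_j=0$. So Theorem \ref{indep} and \cite{GK} 3.12 apply. The last assertion follows from resolution and principalization in dimension three \cite{CP1}, \cite{CP2}.\qed

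\subsection{Duality}

Let $(\ol Y,Y)$ be strictly semistable, with $\ol Y$ proper of pure dimension $d$. Let ${\cal I}$ be the ideal of the reduced boundary $\ol Y-Y$. Let $W_n\Omega_c\subset W_n\Omega_{(\ol Y,Y)/T}$ be the dg ideal generated by $W_n({\cal I})$. In the standard pair it consists of the weights with $w_{a+1},\ldots,w_b>0$. For $n=1$ it is the complex ${\cal I}\otimes\Omega_{(\ol Y,Y)/T}$ proposed in \cite{GK} 3.6. When the boundary is empty, the following result is due to Hyodo \cite{Hy} and Tsuji \cite{Ts}.

\begin{satz}
There is a canonical perfect pairing of perfect complexes
$$R\Gamma(Y/W_n)\otimes^{\mathbb L}_{W_n}R\Gamma(\ol Y,W_n\Omega_c)\to W_n[-2d].$$
In particular $R\Gamma(\ol Y,W_n\Omega_c)$ also depends only on $Y$.
\end{satz}

\pf {\it Step 1: the trace.} Let $\ol Y_i$ be the components of $\ol Y$, and put $\ol Y_{il}=\ol Y_i\cap\ol Y_l$. For $e=1,2$ let $\cP_e\subset W_n\Omega_c$ be generated by the sections supported on at most $e$ components. Locally it consists of the weights with $|I(w)|\le e$. From \ref{weights} we read off the following.

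The sheaf $W_n\Omega_c/\cP_e$ has support of dimension $\le d-e$. The complex $\cP_1$ is a subcomplex of $\bigoplus_iW_n\Omega_{\ol Y_i}$ (trivial log structures), with equality in degree $d$. Taking residues gives $\cP_2^d/\cP_1^d=\bigoplus_{i<l}W_n\Omega^{d-1}_{\ol Y_{il}}$. The residues along $\ol Y_{il}$ computed on $\ol Y_i$ and on $\ol Y_l$ are opposite, because $\dlog q=0$.

It follows that $H^d(W_n\Omega_c^d)=H^d(\cP_2^d)$ is the cokernel of the difference of the Gysin maps
$$\bigoplus_{i<l}H^{d-1}(\ol Y_{il},W_n\Omega^{d-1})\to\bigoplus_iH^d(\ol Y_i,W_n\Omega^d).$$
The trace maps of smooth proper schemes are compatible with Gysin maps and vanish on exact forms (\cite{Ek}, \cite{Gr}). So the sum of the traces of the $\ol Y_i$ descends to $H^d(W_n\Omega_c^d)$. It vanishes on the image of $H^d(W_n\Omega_c^{d-1})$, since this group is a quotient of $H^d(\cP_1^{d-1})$. We obtain a map $R\Gamma(\ol Y,W_n\Omega_c)\to W_n[-2d]$. The cup product and Theorem \ref{local} now give the pairing.

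{\it Step 2: perfectness.} The proof of Proposition \ref{crys}, restricted to the weights occurring in $W_n\Omega_c$, shows that $W_n\Omega_c$ is locally quasi-isomorphic to $\pi\,\Omega_{(\ol U_n,U_n)/T_n}$. This complex and $\Omega_{(\ol U_n,U_n)/T_n}$ are flat over $W_n$. So applying $\otimes^{\mathbb L}_{W_n}k$ gives the pairing for $n=1$. Since $p$ is nilpotent in $W_n$, it suffices to treat this case.

The sheaf ${\cal I}\otimes\Omega^d_{(\ol Y,Y)/T}$ is the dualizing sheaf of $\ol Y$. Indeed, inside the sheaf of rational $d$-forms, both are locally generated by the Poincar\'e residue of $dt_1\cdots dt_m/(t_1\cdots t_a)$. The trace of coherent duality is the sum of the traces of the components, so it is our trace. Filter both complexes by the degree of forms. On the graded pieces we obtain Serre duality for the locally free sheaves $\Omega^j_{(\ol Y,Y)/T}$, which is perfect.\qed

\para Two questions remain. The proof of Proposition \ref{finite} reduces the finite generation of the cohomology of $R\Gamma(Y/W)$, for all strictly semistable $Y$, to the case of smooth varieties. For a smooth variety with no known normal crossing compactification we have not proved it. Secondly, we expect $R\Gamma(Y/W)\otimes\mathbb Q$ to be the log rigid cohomology of $Y$, but we do not prove this here.

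\end{document}
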